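# Stability of Bayesian Multiple Model Adaptive Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical multiple model adaptive control averages finitely many LQG controllers, using as weights the posterior probabilities computed by a bank of Kalman filters. We show that this unmodified algorithm is stable generically, but not always. For an open set of model banks of full measure, in every dimension, it stabilizes in mean square every plant close to one of the models, and the posterior almost surely selects that model. No excitation, dwell time or assumption on closed-loop signals is needed. The theorem rests on two conditions on the bank, and neither can be dropped. The algorithm can diverge under every prior even when the plant is one of the models. There is also a two-dimensional uncertainty set on which it fails for every finite product grid of models.

## 1 Introduction

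We study the closed-loop stability of multiple model adaptive control (MMAC) in its original Bayesian form. We allow the plant to differ from all the candidate models, and to be unstable, nonminimum phase and multivariable.

MMAC is among the oldest methods of adaptive control. An engineer lists a few candidate models, such as the linearizations of an aircraft at several flight conditions, and designs a Kalman filter and a regulator for each. Bayes' rule turns the filter residuals into probabilities, and the applied input is the probability-weighted average of the regulators' proposals. Deshpande, Upadhyay and Lainiotis (1973) introduced the method, and Athans et al. (1977) applied it to the F-8C aircraft. Its stability has been in question since Greene (1978) analyzed its oscillations in small examples.

Theorem 1 gives a positive answer under two conditions on the bank. The filters must have distinct residual covariances. In addition, switching among the controllers must not be able to sustain a motion on which the corresponding models make identical predictions. The loop is then stable for every plant near one of the models, and it asymptotically performs like the controller designed for that model. Proposition 1 shows that both conditions hold generically, and gives a test for the second in terms of transmission zeros.

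There are two obstacles. First, an average of stabilizing controllers can destabilize the plant in a direction that the residuals do not reveal. Second, when the plant is not exactly a model, likelihood ratios are not martingales. The modeling error grows with the state, so a wrong model can regain weight repeatedly.

Our main tool is an anti-concentration inequality. When the covariances are distinct, fresh noise makes it unlikely that the terms of a posterior-weighted sum cancel, and the bound is uniform in the state and the current posterior. Applied along a window of time, it reduces averaging of controllers to switching among them.

We then examine the limits of the result. In Theorem 2, the plant is one of two models and the state is observed exactly, yet the state diverges with positive probability under every prior. Theorem 3 concerns the usual practice of gridding an uncertainty set. In its example, every plant off the grid can diverge, however fine the grid is.

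Most stability theorems for multiple-model control concern other algorithms. Morse (1996) switches with a dwell time, Rosa et al. (2009) add a stabilizing overlay, and Kuipers and Ioannou (2010) replace the posterior by a robust parameter estimate. Zhang, Liu and Hu (2015) change the weighting rule and prove stability given convergence of the weights. Muehlebach, He and Jordan (2025) and Sun and Jadbabaie (2026) obtain finite-time guarantees by injecting excitation.

The closest work keeps the Bayesian weights. Baram and Sandell (1978) prove their convergence for stationary ergodic data, which closed-loop data need not be. Hijab (2019) proves stability in continuous time when the plant is a model and one static output feedback stabilizes all the models. Hassani, Hespanha, Athans and Pascoal (2011) report boundedness and steady-state performance for the robust variant that Fekri, Athans and Pascoal (2006) designed for open-loop stable plants. (We rely on their abstract and have not compared hypotheses in detail.) To our knowledge, Theorem 1 is the first stability theorem for the unmodified rule whose hypotheses concern only the bank and hold generically.

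Several ideas in the proofs have precedents. Deducing stability from detectability and small residuals comes from supervisory control (Morse, 1996; Hespanha and Morse, 1999). Theorem 2 uses a belief that is uninformative and attracting, as in McLennan (1984) and Smith and Sørensen (2000). Theorem 3 exhibits a cycle of misspecified learning, a phenomenon found by Nyarko (1991). We verify it by assuming a bound on the posterior and checking that the resulting cycle reproduces the bound, a type of argument also used by Li and Pei (2020).

## 2 Model

The plant has input $u_t\in\mathbb R^m$ and output $y_t\in\mathbb R^\ell$. For $t=0,1,\dots$,
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad y_t=Cx_t+v_t,$$
where the vectors $w_t\sim N(0,W)$ and $v_t\sim N(0,V)$ are all independent. A matrix is *stable* if its spectral radius is less than one.

The designer has a *bank* of $N\ge2$ models $(A_i,B_i,C_i,W_i,V_i)$, with gains $K_i$ such that $A_i-B_iK_i$ is stable. We assume that $C_iW_iC_i^\top+V_i\succ0$, and that the filtering Riccati recursion of model $i$, started at $W_i$, converges to a matrix $P_i$. Put
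$$S_i=C_iP_iC_i^\top+V_i,\qquad M_i=P_iC_i^\top S_i^{-1},\qquad L_i=A_iM_i .$$
We also assume that $A_i-L_iC_i$ is stable. These assumptions hold if $V_i\succ0$, $(C_i,A_i)$ is detectable and $(A_i,W_i^{1/2})$ is stabilizable. They also hold under *exact observation*, meaning $C_i=I$, $V_i=0$ and $W_i\succ0$. In that case $S_i=W_i$ and $M_i=I$.

Write $|r|_i^2=r^\top S_i^{-1}r$. Given a prior $p_{-1}=\pi$ with positive entries, MMAC is the recursion
$$r^i_t=y_t-C_i\hat x^i_t,\qquad \hat x^i_{t+1}=A_i\hat x^i_t+B_iu_t+L_ir^i_t, \tag{2.1}$$
$$p^i_t\ \propto\ p^i_{t-1}(\det S_i)^{-1/2}\exp\big(-\tfrac12|r^i_t|_i^2\big), \tag{2.2}$$
$$u_t=-\sum_{i}p^i_t\,K_i\big(\hat x^i_t+M_ir^i_t\big). \tag{2.3}$$
Let $\hat x_t=(\hat x^1_t,\dots,\hat x^N_t)$ and $X_t=(x_t,\hat x_t)$. The initial state $X_0$ is arbitrary and deterministic. In an *LQG bank*, $K_i$ is the optimal gain of model $i$ for a cost $x^\top Q_ix+u^\top R_iu$ with $Q_i,R_i\succ0$.

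For a nonempty set $J$ of models, a *$J$-silent path* is a sequence $z_t=(z^j_t)_{j\in J}$, together with indices $\sigma_t\in J$, such that for all $t\geq 0$ and $i,j\in J$,
$$z^j_{t+1}=A_jz^j_t+B_ju_t,\qquad u_t=-K_{\sigma_t}z^{\sigma_t}_t,\qquad C_iz^i_t=C_jz^j_t .$$
On such a path, one controller acts at a time and the noiseless models in $J$ all produce the same output.

**Regular Bank.** *A bank is regular if*

1. *the matrices $S_1,\dots,S_N$ are distinct;*
2. *for every $J$, every $J$-silent path converges to zero.*

Neither condition involves the plant or the posterior. The second does not involve the noise covariances, and it is automatic when $J$ is a singleton.

As a benchmark, freeze the weights on model $i$. If the plant is model $i$, the loop is then stable by the separation principle. For an LQG bank it also attains the optimal average cost.

## 3 Results

We first show that regularity is typical. For $i\ne j$, let
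$$\mathcal P_{ij}(s)=\begin{pmatrix}sI-A_i&0&-B_i\\0&sI-A_j&-B_j\\C_i&-C_j&0\end{pmatrix}.$$
A *zero* of the pair $(i,j)$ is a complex number $s$ at which this matrix does not have full column rank.

**Proposition 1.**

*(a) Suppose that each pair has finitely many zeros, and that no two distinct zeros of a pair, both of modulus at least one, have a ratio that is a root of unity. Then condition 2 holds for every choice of stabilizing gains.*

*(b) Fix $N$, all dimensions, nonzero $W_i\succeq 0$, and $V_i,Q_i,R_i\succ0$. The LQG bank is well defined and regular for all $(A_i,B_i,C_i)_{i\le N}$ in an open set whose complement has Lebesgue measure zero.*

The proof is in Appendix B. We say that the plant is *$\varepsilon$-close* to model $i$ if each of $A,B,C,W,V$ is within distance $\varepsilon$ of its counterpart in that model.

**Theorem 1.** *For every regular bank there exist $\varepsilon,\bar c,\kappa>0$ such that, if the plant is $\varepsilon$-close to some model $i$, the following hold for every initial state and every prior.*

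*(a) For every $T$,*
$$\mathbb E\sum_{t=0}^T\big(|X_t|^2+|u_t|^2\big)\le \bar c\,\Big(T+1+|X_0|^2+\log\frac1{\pi_i}\Big).$$

*(b) Almost surely, $\limsup_t t^{-1}\log(1-p^i_t)\le-\kappa$, and $X_t-X^*_t\to0$ exponentially. Here $X^*$ is the trajectory generated by the same noise with the weights frozen on model $i$.*

In particular, if the plant is a model in a regular LQG bank, MMAC almost surely attains the optimal average cost. The proof is in Appendix C. A scalar example shows the mechanism.

**Illustrative Example:** Consider two models $x_{t+1}=2x_t\pm u_t+w_t$ with exact observation and gains $\pm2$. Then $u_t=-2(p^+_t-p^-_t)x_t$. The models agree only when $u_t=0$, and a single controller applies zero input only when $x_t=0$. So condition 2 holds.

Suppose that the filters have the same variance and initial estimate, and that the prior is uniform. The two proposals cancel, the posterior never moves, and the state diverges.

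Now give the filters different variances. The log odds at time $t$ are then a quadratic function of the latest noise, with a fixed nonzero leading coefficient. Whatever the past, they are unlikely to be near zero. Thus $|u_t|\ge\eta|x_t|$ with high conditional probability, for some fixed $\eta>0$.

The two residuals differ by $2u_t$, so the wrong model accumulates squared residuals comparable to $\sum x_t^2$. The nearly correct model accumulates only $O(T+\varepsilon^2\sum x_t^2)$. Hence $\sum x_t^2=O(T)$ up to the last time before $T$ at which the wrong model has appreciable weight. After that time the right controller is in charge. The general proof uses windows of time in place of single steps, and at most $N$ phases in place of two.

**Remark:** The proof of part (a) does not use closeness of $(W,V)$ to $(W_i,V_i)$. With different constants, these matrices may range over any compact set on which $C_iWC_i^\top+V\succ0$. A designer can therefore secure condition 1, and with it part (a) under condition 2, by perturbing the noise levels assumed by the filters.

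The failure in the scalar example needs an exactly uniform prior. Our next result shows that, without condition 1, no choice of prior helps.

**Theorem 2.** *There is an LQG bank of two models, with exact observation and common $A$, $W$, $Q$ and $R$, that satisfies condition 2 and has the following property. Let the plant equal the first model. For every initial state and every prior, with positive probability $p_t\to(\frac12,\frac12)$ and $\liminf_t 1.02^{-t}|x_t|>0$.*

The proof is in Appendix D. At equal weights, the two models have the same unstable closed loop. The unstable mode affects the likelihood ratio only at second order in the distance from equal weights. Noise pulls the posterior to equal weights faster than that mode grows.

## 4 Application: Gridding an Uncertainty Set

In practice, the models are grid points in a continuum of possible plants. One might expect a fine enough grid to guarantee stability. We show that it does not.

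Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. For $\lambda\in[2,3]$ and $i\in\{1,2\}$, system $(\lambda,i)$ has exact observation and
$$A=\begin{pmatrix}0&\lambda\\ \lambda&0\end{pmatrix},\qquad B=e_i,\qquad W=I+e_ie_i^\top .$$
The growth rate and the location of the actuator are unknown, and the actuated coordinate is the noisier one. The cost is $|x|^2+u^2$. Each of these systems is controllable.

**Theorem 3.** *Let $\mathcal G\subset[2,3]$ be finite and nonempty, and use the LQG bank $\mathcal G\times\{1,2\}$. Let the plant be any system $(\mu,i)$ with $\mu\in[2,3]\setminus\mathcal G$. For every initial state and every prior, with positive probability $\liminf_t\mu^{-t}|x_t|>0$.*

The proof is in Appendix E. The intuition has two steps.

**Step 1:** The controller for location $i$ responds only to coordinate $3-i$. When the state lies on axis $i$, it waits, expecting to act in the next period.

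**Step 2:** Without control, the state moves to the other axis. The error in $\lambda$ produces a large residual along that axis, which favors the models that are noisier there. These are exactly the models whose controllers now wait. Control is postponed forever, and the state grows at its open-loop rate.

**Remark:** If $\mathcal G=\{\lambda\}$, condition 1 holds and $\mu$ can be arbitrarily close to $\lambda$. So condition 2 cannot be dropped from Theorem 1. The zeros of this pair are $\pm\lambda$, so the hypothesis on roots of unity cannot be dropped from Proposition 1(a).

## 5 Discussions

**Unmodeled dynamics:** The realizations need not be minimal. Adding stable, decoupled, noiseless and unobserved states to a model changes neither the algorithm nor regularity. Theorem 1 therefore covers plants of higher order whose extra stable modes are weakly coupled.

**Scope:** We do not claim that regularity is necessary for each individual bank. The radius $\varepsilon$ depends on the bank and comes from a compactness argument, so Theorem 1 does not say how to cover a prescribed uncertainty set. We also do not treat continuous time, or implementations that impose a floor on the probabilities.

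## Appendix A: Probability Tools

**Lemma A.1.** *Let $S_1,\dots,S_N$ be distinct positive definite $\ell\times\ell$ matrices, let $\mathcal K$ be a compact set of such matrices, and fix $k$. For every $\delta>0$ there is $\eta>0$ with the following property. For all $a_i\in\mathbb R^k$, $b_i\in\mathbb R^\ell$ and $Z\sim N(0,\Sigma)$ with $\Sigma\in\mathcal K$, the functions $f_i(z)=a_i\exp(b_i^\top z-\frac12|z|_i^2)$ satisfy*
$$\Pr\Big(\Big|\sum_if_i(Z)\Big|<\eta\max_i|f_i(Z)|\Big)\le\delta .$$

*Proof.* Suppose that the bound fails along a sequence $(a^n,b^n,\Sigma^n)$ with $\eta_n\to0$. We pass to subsequences freely. The set of indices with $a^n_i\ne0$ is then fixed and nonempty, and we discard the others. Write $a^n_i=e^{\alpha^n_i}\theta^n_i$, with unit vectors $\theta^n_i\to\theta_i$.

For each pair $i,j$, we may assume that $(\alpha^n_i-\alpha^n_j,\ b^n_i-b^n_j)$ either converges or tends to infinity with a limiting direction. Convergence is an equivalence relation on the indices. For inequivalent $i,j$, the ratio $|f^n_i(z)|/|f^n_j(z)|$ tends to $0$ or $\infty$ for all $z$ outside at most one hyperplane. So for almost every $z$, one class $D$ dominates all the others, and
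$$\frac{|\sum_if^n_i(z)|}{\max_i|f^n_i(z)|}\longrightarrow\frac{|\sum_{i\in D}g_i(z)|}{\max_{i\in D}|g_i(z)|},\qquad g_i(z)=\theta_i\exp\big(\alpha_i+b_i^\top z-\tfrac12|z|_i^2\big).$$
Here $(\alpha_i,b_i)$ is the limiting difference from a fixed representative of the class.

Choose a direction in which the numbers $|z|_i^2$ are distinct. Far along that ray, one term of $\sum_{i\in D}g_i$ dominates. This real analytic function is therefore not identically zero, and it vanishes only on a null set. There are finitely many classes, so the displayed ratio has a positive limit almost everywhere.

The densities of $N(0,\Sigma)$, $\Sigma\in\mathcal K$, have a common integrable upper bound. By dominated convergence the probabilities tend to zero, a contradiction. ∎

## Appendix B: Proof of Proposition 1

For a set $J$ and $z=(z^j)_{j\in J}$, define linear maps $F_i$, for $i\in J$, and $H$ by
$$(F_iz)^j=A_jz^j-B_jK_iz^i,\qquad Hz=(C_iz^i-C_jz^j)_{i,j\in J}.$$
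For a sequence $\sigma$ in $J$, put $F_{\sigma,k}=F_{\sigma_{k-1}}\cdots F_{\sigma_0}$, with $F_{\sigma,0}=I$. The pair $(z,\sigma)$ generates a silent path exactly when $HF_{\sigma,k}z=0$ for all $k$. The next lemma is a standard type of compactness argument for switched systems.

**Lemma B.1.** *If all $J$-silent paths converge to zero, there are integers $1\le h\le\bar h$ and a constant $c$ such that, for all $z$ and $\sigma$,*
$$|F_{\sigma,h}z|\le\tfrac12|z|+c\sum_{k=0}^{\bar h}|HF_{\sigma,k}z| . \tag{B.1}$$

*Proof.* Work in the compact space $\{|z|=1\}\times J^{\mathbb N}$. Let $\Omega$ be the closed subset that generates silent paths. The open sets $\{|F_{\sigma,k}z|<\frac12\}$ cover $\Omega$, so finitely many do. Thus every silent path halves in norm within a bounded time. Restarting at these times gives uniform exponential decay, so for some $h$ we have $|F_{\sigma,h}z|<\frac12$ throughout $\Omega$.

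The compact set $\{|F_{\sigma,h}z|\ge\frac12\}$ is then covered by finitely many of the open sets $\{HF_{\sigma,k}z\ne0\}$. For large $\bar h$, the sum in (B.1) is bounded away from zero on this set. This gives (B.1) for $|z|=1$, and the general case follows by homogeneity. ∎

**Proof of part (a).** Take a $J$-silent path with $|J|\ge2$. For each $k\in J$, choose $j\in J\setminus\{k\}$. Let $g_k$ be the greatest common divisor of the maximal minors of $\mathcal P_{kj}$. It is a nonzero polynomial whose roots are the zeros of the pair.

With $q$ denoting the forward shift, $\mathcal P_{kj}(q)$ annihilates $(z^k,z^j,u)$. By the adjugate identity, each maximal minor evaluated at $q$ annihilates these sequences, and hence so does $g_k(q)$. Let $M\geq1$ bound the degrees of all the $g_k$. For $t\ge M$,
$$f^k_t:=u_t+K_kz^k_t=\sum_{\mu}\phi^k_\mu(t)\,\mu^t . \tag{B.2}$$
The sum runs over the nonzero roots of $g_k$, and $\phi^k_\mu$ is a polynomial of degree less than the multiplicity of $\mu$.

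We have $f^{\sigma_t}_t=0$ for every $t$. Van der Waerden's theorem says that every finite coloring of the positive integers has arbitrarily long monochromatic arithmetic progressions. So for some $k$, $t_0\ge M$ and $d\ge1$, the sequence $n\mapsto f^k_{t_0+dn}$ vanishes for $0\le n<M$. It satisfies a linear recurrence of order at most $M$, so it vanishes identically. Exponentials with distinct bases are linearly independent over the polynomials. Therefore
$$\phi^k_\mu=0\quad\text{unless }\mu^d=\nu^d\text{ for another root }\nu\text{ of }g_k. \tag{B.3}$$

By hypothesis, (B.3) removes every term with $|\mu|\ge1$, so $f^k_t\to0$. Since $z^k_{t+1}=(A_k-B_kK_k)z^k_t+B_kf^k_t$, we get $z^k_t\to0$. Hence $u_t$ and the common output $y_t$ tend to zero. Finally, every $j\in J$ satisfies $z^j_{t+1}=(A_j-L_jC_j)z^j_t+B_ju_t+L_jy_t$, so $z^j_t\to0$. ∎

**Proof of part (b).** Restrict to the open set of full measure on which $(A_i,B_i)$ and $(A_i,W_i^{1/2})$ are controllable and $(C_i,A_i)$ is observable. Stabilizing solutions of Riccati equations are real analytic in the data, by the implicit function theorem. Hence so are $S_i$ and $K_i$.

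*Openness.* Condition 1 is open by continuity. After a small perturbation, (B.1) holds with $\frac34$ in place of $\frac12$, which still forces silent paths to converge to zero. So condition 2 is open.

*Condition 1 holds almost everywhere.* Almost every $C_i$ has $C_iW_iC_i^\top\ne0$. Along the ray $\{sC_i:s>0\}$, the matrix $S_i$ is analytic in $s$. It is unbounded, since $S_i\succeq s^2C_iW_iC_i^\top$. So it equals a given $S_j$ for at most countably many $s$, and Fubini's theorem applies.

*Condition 2 holds almost everywhere when $m=1$.* Discarding outputs only enlarges the set of silent paths, so assume $\ell=1$. Fix controllable pairs $(A_i,B_i)$ whose characteristic polynomials $a_i$ are pairwise coprime, and fix any stabilizing gains. Note that the optimal gains do not depend on $C_i$.

With $\nu_i(s)=C_i\operatorname{adj}(sI-A_i)B_i$, we have $\det\mathcal P_{ij}=\nu_ia_j-\nu_ja_i$. By controllability and coprimality, $(C_i,C_j)\mapsto\det\mathcal P_{ij}$ is a linear bijection onto the polynomials of degree less than $\deg a_i+\deg a_j$. Hence, for almost all $(C_i)_i$, each of these determinants is nonzero and has two further properties:

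- Its roots avoid $0$ and the spectra of all the matrices $A_k$ and $A_k-B_kK_k$.
- No ratio of two distinct roots is a root of unity.

For the second property, fix a root of unity $\omega\ne1$. The resultant of $g(s)$ and $g(\omega s)$ is a polynomial in the coefficients of $g$, and it is nonzero when $g$ is a power of $s-1$.

For such a bank, take a silent path with $|J|\ge2$. Now (B.2) holds from $t=0$, and (B.3) gives $f^k\equiv0$. Then $z^k$ is annihilated by two coprime polynomials in $q$, namely $g_k$ and the characteristic polynomial of $A_k-B_kK_k$. So $z^k\equiv0$ and $u\equiv0$. Every other $z^j$ is annihilated by both $\det\mathcal P_{kj}$ and $a_j$, so it vanishes too. Thus every silent path with $|J|\ge2$ is identically zero.

*Condition 2 holds almost everywhere when $m\ge2$.* By the Hautus test, the uncontrollable pairs $(A_i,B_i)$ form an algebraic set of codimension at least $m$. So the set of parameters with all $(A_i,B_i)$ controllable, and with arbitrary $C_i$, is connected.

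Choose a point of this set at which only the first column of each $B_i$ is nonzero, and at which the resulting single-input bank is as in the previous step. There, all silent paths with $|J|\ge2$ vanish. By compactness there is $\bar h$ such that, for every such $J$ and every $\sigma\in J^{\bar h}$,
$$\det\sum_{k=0}^{\bar h}F_{\sigma,k}^\top H^\top HF_{\sigma,k}\ne0 .$$
These finitely many determinants are analytic on a connected open set, so they are nonzero almost everywhere. Wherever they are all nonzero, condition 2 holds. ∎

## Appendix C: Proof of Theorem 1

Relabel the models so that the plant is close to model 1. Constants $c$ depend only on the bank, and constants $c_\delta$ may also depend on $\delta$. Both may change from line to line, and both are uniform in all sufficiently small $\varepsilon$. Put
$$n_t=(w_t,v_t),\qquad E_T=\sum_{t=0}^T|X_t|^2,\qquad \mathcal N_T=\sum_{t=0}^T(1+|n_t|^2).$$
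Each of $|y_t|$, $|r^i_t|$, $|u_t|$ and $|X_{t+1}|$ is at most $c(|X_t|+|n_t|)$. In particular, $\mathbb E E_T<\infty$.

Let $\mathcal F_t$ be generated by $w_0,\dots,w_{t-1}$ and $v_0,\dots,v_t$. For $t\ge1$, both $\hat x_t$ and $p_{t-1}$ are $\mathcal F_{t-1}$-measurable. Given $\mathcal F_{t-1}$, the output $y_t$ is Gaussian with covariance $CWC^\top+V$, which lies in a fixed compact set of positive definite matrices. By (2.2) and Lemma A.1, for every $\delta'>0$ there is $\eta\in(0,1)$ such that all $\mathcal F_{t-1}$-measurable vectors $a_i$ of a given dimension satisfy
$$\Pr\Big(\Big|\sum_ip^i_ta_i\Big|<\eta\max_ip^i_t|a_i|\ \Big|\ \mathcal F_{t-1}\Big)\le\delta' . \tag{C.1}$$

### C.1 The mean-square bound

**Claim 1.** *For every $\delta>0$ there are events $\mathcal B_t$, with $\Pr(\mathcal B_t\mid\mathcal F_{t-1})\le\delta$ for $t\ge1$, such that the following holds on every sample path. If $0<\gamma<1/N$, and $p^i_t\le\gamma$ for all $i\notin J$ and $a\le t\le b$, then*
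$$\sum_{t=a}^{b+1}|X_t|^2\le c|X_a|^2+c\sum_{t=a}^b\mathbf 1_{\mathcal B_t}|\hat x_t|^2+c_\delta\sum_{t=a}^be_t^2, \tag{C.2}$$
*where $e_t=\sum_{i\in J}|r^i_t|+\gamma|X_t|+|n_t|$.*

*Proof.* For each $J$, take $h$ and $\bar h$ from Lemma B.1, and define
$$z_t=(\hat x^j_t)_{j\in J},\quad \Phi_t=\sum_{i\in J}p^i_tF_i,\quad \Phi_{t,k}=\Phi_{t+k-1}\cdots\Phi_t,\quad p_{\sigma,k}=\prod_{j<k}p^{\sigma_j}_{t+j}.$$

*The events.* Fix $t\ge1$, a set $J$, an integer $k\le\bar h$ and $\sigma\in J^k$. For each $j<k$, apply (C.1) at time $t+j$ to
$$a_i=HF_{\sigma_{k-1}}\cdots F_{\sigma_{j+1}}\,F_i\,\Phi_{t,j}\,z_t\quad(i\in J),\qquad a_i=0\quad(i\notin J).$$
These vectors are $\mathcal F_{t+j-1}$-measurable. Let $\mathcal B_t$ be the union of the exceptional events over all $J,k,\sigma,j$. Their number depends only on the bank, so a suitable $\delta'$ gives $\Pr(\mathcal B_t\mid\mathcal F_{t-1})\le\delta$. Let $\mathcal B_0$ be the whole space.

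Outside $\mathcal B_t$, use these inequalities for $j=k-1,\dots,0$, each time keeping the term $i=\sigma_j$. This gives
$$p_{\sigma,k}\,|HF_{\sigma,k}z_t|\le\eta^{-k}\,|H\Phi_{t,k}z_t| . \tag{C.3}$$

*One window.* Now take $J$ and $[a,b]$ as in the claim. For $a\le t\le b$, equations (2.1) and (2.3) give
$$|z_{t+1}-\Phi_tz_t|+|Hz_t|\le ce_t,\qquad |z_{t+1}|+|u_t|+|y_t|\le c(|z_t|+e_t). \tag{C.4}$$
Here we used $C_i\hat x^i_t-C_j\hat x^j_t=r^j_t-r^i_t$. Let $a\le t\le b-\bar h$ and $\bar e_t=e_t+\dots+e_{t+\bar h}$. Iterating (C.4) gives
$$|z_{t+k}-\Phi_{t,k}z_t|+|H\Phi_{t,k}z_t|\le c\bar e_t\qquad(k\le\bar h). \tag{C.5}$$

Extend each $\sigma\in J^h$ to length $\bar h$ by choosing a most probable model at each later time. Such a model has weight at least $1/N>\gamma$, so it lies in $J$. Thus $p_{\sigma,h}\le N^{\bar h}p_{\sigma,k}$ for all $k\le\bar h$. Outside $\mathcal B_t$, inequalities (B.1), (C.3) and (C.5) give
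$$|\Phi_{t,h}z_t|\le\sum_{\sigma\in J^h}p_{\sigma,h}|F_{\sigma,h}z_t|\le\tfrac12|z_t|+c_\delta\bar e_t .$$
On $\mathcal B_t$ we use $|\Phi_{t,h}z_t|\le c|z_t|$. In both cases,
$$|z_{t+h}|^2\le\tfrac12|z_t|^2+c\mathbf 1_{\mathcal B_t}|\hat x_t|^2+c_\delta\bar e_t^{\,2}.$$

*Summation.* Sum this inequality over $t$, and bound the first $h$ terms of $\sum|z_t|^2$ by (C.4). Absorbing the factor $\frac12$ shows that $\sum_{t=a}^{b-\bar h}|z_t|^2$ is at most the right side of (C.2). At most $\bar h$ terms remain, and they are bounded by iterating (C.4) from time $\max(a,b-\bar h)$. By (C.4) again, $\sum_{t=a}^b(|u_t|^2+|y_t|^2)$ obeys the same bound.

Finally,
$$x_{t+1}=(A-L_1C)x_t+Bu_t+L_1(y_t-v_t)+w_t,\qquad \hat x^i_{t+1}=(A_i-L_iC_i)\hat x^i_t+B_iu_t+L_iy_t .$$
For small $\varepsilon$, these are uniformly exponentially stable systems driven by $(u,y,n)$. This proves (C.2). ∎

**Proof of part (a).** The error $x_t-\hat x^1_t$ obeys a linear recursion with the stable matrix $A_1-L_1C_1$. It is driven by $w_t-L_1v_t$ and by mismatch terms of size at most $c\varepsilon(|x_t|+|u_t|)$. By linearity, $r^1_t=\nu_t+\Delta_t$, where $\nu_t$ is the response to the initial error and the noise, and
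$$\sum_{t\le T}|\nu_t|^2\le c(|X_0|^2+\mathcal N_T),\qquad \sum_{t\le T}|\Delta_t|^2\le c\varepsilon^2(E_T+\mathcal N_T). \tag{C.6}$$

Fix $T$. Let $\tau_i$ be the last time in $[0,T]$ at which $p^i_t>\gamma$, with $\tau_i=-1$ if there is none. If $\tau_i\ge0$, then $p^i_{\tau_i}/p^1_{\tau_i}>\gamma$. So (2.2) gives
$$\sum_{t\le\tau_i}|r^i_t|^2\le c\Big(\sum_{t\le T}|r^1_t|^2+T+1+\log\frac1{\gamma\pi_1}\Big). \tag{C.7}$$

The sets $J_t=\{i:\tau_i\ge t\}$ are nonempty and decreasing. They divide $[0,T]$ into at most $N$ intervals, on each of which $J_t$ is constant. Claim 1 applies to each interval. It is a pathwise statement, so it does not matter that the intervals depend on the future.

The left side of (C.2) for one interval bounds the initial term for the next. Chaining these inequalities and using (C.6) and (C.7), we obtain
$$E_T\le c_0\sum_{t=1}^T\mathbf 1_{\mathcal B_t}|\hat x_t|^2+c_\delta\Big[(\gamma^2+\varepsilon^2)E_T+|X_0|^2+\mathcal N_T+\log\frac1{\gamma\pi_1}\Big],$$
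where $c_0$ does not depend on $\delta$.

Since $\hat x_t$ is $\mathcal F_{t-1}$-measurable, the first term has expectation at most $c_0\delta\,\mathbb E E_T$. Choose $\delta=1/(4c_0)$, and then choose $\gamma$ and $\varepsilon$ so that $c_\delta(\gamma^2+\varepsilon^2)\le\frac14$. Taking expectations proves (a). The constant $\bar c$ remains valid if $\varepsilon$ is reduced. ∎

### C.2 Convergence

Let $\Lambda_T=\min_{i\ne1}\log(p^1_T/p^i_T)$, and define $\kappa$ by
$$3\kappa=\min_{i\ne1}\frac12\Big[\operatorname{tr}(S_i^{-1}S_1)-\ell+\log\frac{\det S_i}{\det S_1}\Big].$$
Each term is the Kullback–Leibler divergence between two distinct Gaussian laws, so $\kappa>0$.

**Claim 2.** *For small $\varepsilon$, almost surely $\Lambda_T\ge2\kappa T-c\varepsilon E_T$ for all large $T$.*

*Proof.* The process $\nu_t$ is the output of a stable linear system driven by i.i.d. Gaussian noise. Its stationary covariance is linear in $(W,V)$ and equals $S_1$ at $(W_1,V_1)$. Combine the ergodic theorem, (C.6), and the inequality $|\nu+\Delta|_1^2\le(1+\varepsilon)|\nu|_1^2+(1+\varepsilon^{-1})|\Delta|_1^2$. Almost surely, for large $T$,
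$$\sum_{t\le T}|r^1_t|_1^2\le(\ell+c\varepsilon)T+c\varepsilon E_T . \tag{C.8}$$

For the other models we use the exact, time-varying Kalman filter of the plant. The input depends causally on the outputs, so the innovations $\iota_t$ of this filter are $N(0,\Sigma_t)$ and independent of past outputs. The matrices $\Sigma_t$, $t\geq1$, come from the plant's Riccati recursion started at $W$.

The derivative of model 1's Riccati map at $P_1$ is $D\mapsto(A_1-L_1C_1)D(A_1-L_1C_1)^\top$. So in a suitable norm this map strictly contracts every small ball around $P_1$. Fix such a ball. For small $\varepsilon$, the plant's Riccati map sends the ball into itself. Its iterates enter the ball, because those of model 1 converge to $P_1$. Hence $\limsup_t|\Sigma_t-S_1|$ is arbitrarily small for small $\varepsilon$.

Write $r^i_t=\iota_t+g_t$, where $g_t$ is a function of past outputs. The matrices $\Sigma_t$ are bounded, so for small $\alpha>0$ the process
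$$\exp\Big(-\alpha\sum_{t=1}^T\big(|g_t|_i^2+2g_t^\top S_i^{-1}\iota_t\big)\Big)$$
is a nonnegative supermartingale. The sum in the exponent is therefore almost surely bounded below. By the strong law of large numbers, for small $\varepsilon$,
$$\liminf_T\frac1T\sum_{t\le T}|r^i_t|_i^2\ge\operatorname{tr}(S_i^{-1}S_1)-\kappa .$$
Inserting this bound and (C.8) in (2.2) proves the claim. ∎

**Proof of part (b).** When the plant is model 1 and the weights are frozen on model 1, the closed loop is stable. A quadratic Lyapunov function for it gives $\gamma_0>0$ and $c_1\ge1$ such that, for small $\varepsilon$,
$$p^1_t\ge1-\gamma_0\text{ for }T_0\le t<T\quad\Longrightarrow\quad E_T\le c_1(E_{T_0}+\mathcal N_T). \tag{C.9}$$
Fix $c_2$ such that, almost surely, $\mathcal N_T\le c_2T$ for large $T$. Reduce $\varepsilon$ so that $c\varepsilon c_1(4\bar c+c_2)\le\kappa$, with $c$ as in Claim 2.

Fix an initial state and a prior. For large $T_0$, part (a) and Markov's inequality give $E_{T_0}\le4\bar cT_0$ with probability at least $\frac12$. Take $T_0$ so large that, with probability at least $\frac34$, both $\mathcal N_T\le c_2T$ and the bound of Claim 2 hold for all $T\ge T_0$. Also require $Ne^{-\kappa T_0}\le\gamma_0$.

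On the intersection of these two events, we argue by induction on $T\ge T_0$. By (C.9), $E_T\le c_1(4\bar c+c_2)T$. Claim 2 then gives $\Lambda_T\ge\kappa T$. So $1-p^1_T\le Ne^{-\kappa T}\le\gamma_0$, and the induction continues.

Thus the event $\mathcal E=\{\limsup_t t^{-1}\log(1-p^1_t)\le-\kappa\}$ has probability at least $\frac14$ from every initial state and prior. The process $(X_t,p_{t-1})$ is a time-homogeneous Markov chain, and $\mathcal E$ is shift invariant. So the conditional probability of $\mathcal E$ given the chain's history is always at least $\frac14$. By Lévy's zero–one law it converges to $\mathbf 1_{\mathcal E}$. Hence $\Pr(\mathcal E)=1$.

Now (C.9) gives $E_T=O(T)$ almost surely. The difference $X_t-X^*_t$ solves a stable linear recursion whose forcing is at most $c(1-p^1_t)(|X_t|+|n_t|)$. It therefore decays exponentially. ∎

## Appendix D: Proof of Theorem 2

### D.1 The bank

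Index the models by $\theta=\pm1$, and let $\lambda=1.02$. The state is $(\xi,z,\bar z,\omega)\in\mathbb R\times\mathbb R^2\times\mathbb R^2\times\mathbb R^4$, and we write $\zeta=(z,\bar z)$. The input is $(u^a,u^b)\in\mathbb R^2\times\mathbb R^4$. With a prime denoting the next value, the noiseless dynamics are
$$\xi'=\lambda\xi+z_2,\qquad z'=u^a,\qquad \bar z'=z,\qquad \omega'=\Gamma\zeta+G_\theta u^b .$$
We now construct $\Gamma$, $G_\theta$ and the cost.

The matrix
$$D_\theta=\begin{pmatrix}\lambda&-\theta\\ \theta/2&0\end{pmatrix}$$
has eigenvalues of modulus $2^{-1/2}$. Let $\Pi_\theta$ solve $\Pi_\theta-D_\theta^\top\Pi_\theta D_\theta=I$, and define
$$q_\theta(\zeta)=|z-D_\theta\bar z|^2+\alpha\big(\bar z^\top\Pi_\theta\bar z-z^\top\Pi_\theta z\big),$$
$$q_0(\xi,\zeta)=(\lambda\xi+z_2)^2-\xi^2-|z|^2+M|\zeta|^2 .$$
Where the first term of $q_\theta$ vanishes, the second equals $\alpha|\bar z|^2$. So both forms $q_\theta$ are positive definite for small $\alpha>0$. Since $\lambda>1$, the form $q_0$ is positive definite for large $M$. Fix such $\alpha$ and $M$. Then fix $\beta>0$ so that both forms $\tilde q_\theta=q_\theta-\beta M|\zeta|^2$ are positive definite.

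Simultaneous diagonalization gives an invertible $\Gamma$ and angles $\phi_j\in(0,\pi/2)$ with
$$\tilde q_+=\sum_j\cos^2\!\phi_j\,(\Gamma\zeta)_j^2,\qquad \tilde q_-=\sum_j\sin^2\!\phi_j\,(\Gamma\zeta)_j^2 .$$
Set $G_+=\operatorname{diag}(\tan\phi_j)$ and $G_-=-\operatorname{diag}(\cot\phi_j)$. Both models use the stage cost
$$\beta q_0(\xi,\zeta)+|\omega|^2+\beta|u^a|^2+|u^b|^2,$$
which has $Q,R\succ0$. The noise $w_t$ has independent blocks, with covariance $\sigma^2I$ on $(\xi,\zeta)$ and covariance $I$ on $\omega$. We call the second block $w^\omega_t$, and choose $\sigma$ below.

**Claim 3.** *The optimal feedback of model $\theta$ is*
$$u^a=\Big(\frac{z_1}\lambda,\,0\Big)+\theta\Big(-z_2-(\lambda-\lambda^{-1})\xi,\ \frac{z_1}2\Big),\qquad u^b=-\theta\operatorname{diag}(\sin\phi_j\cos\phi_j)\,\Gamma\zeta .$$

*Proof.* We minimize the total noiseless cost over square-summable paths. The input $u^b_t$ affects only $|\omega_{t+1}|^2+|u^b_t|^2$. The stated $u^b$ minimizes this expression, and the minimum is $\tilde q_\theta(\zeta_t)$.

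The remaining cost telescopes. Up to a function of the initial state, it equals $\sum_tq_\theta(\zeta_t)$, and hence $\sum_t|\eta_t|^2$, where $\eta=u^a-D_\theta z$.

The variable $s=\xi+\theta z_1$ satisfies $s'=\lambda s+\theta\eta_1$, and
$$\eta_1^2+(\lambda^2-1)(s'^2-s^2)=\lambda^2\big(\eta_1+\theta(\lambda-\lambda^{-1})s\big)^2 .$$
So $\sum_t|\eta_t|^2\ge(\lambda^2-1)s_0^2$, with equality exactly when $\eta=(-\theta(\lambda-\lambda^{-1})s,\,0)$. This choice is stabilizing, because it gives $s'=s/\lambda$ and $D_\theta$ is stable. It is the stated $u^a$. ∎

Condition 2 holds for this bank. On a path that is silent for both models, $(G_+-G_-)u^b\equiv0$, so $\zeta\equiv0$. Then $u^a\equiv0$, so $\xi\equiv0$, and $\omega_t=0$ for $t\ge1$.

### D.2 Divergence

Let the plant be model $+$. Put $\Lambda_t=\log(p^+_t/p^-_t)$ and $m_t=p^+_t-p^-_t=\tanh(\Lambda_t/2)$. The applied input is the feedback of Claim 3 with $m_t$ in place of $\theta$. Hence $d_t:=(G_+-G_-)u^b_t=-m_t\Gamma\zeta_t$, and
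$$\Lambda_{t+1}=\Lambda_t+d_t^\top w^\omega_t+\tfrac12|d_t|^2 . \tag{D.1}$$
The vector $\psi=(\xi,\zeta)$ satisfies $\psi_{t+1}=(\Psi_0+m_t\Psi_1)\psi_t+\text{noise}$, for fixed matrices $\Psi_0$ and $\Psi_1$. Under $\Psi_0$, the $\zeta$ block is autonomous and stable, and $\|\Psi_0^t\|\le c\lambda^t$.

Let $(\xi^0,\zeta^0)$ be the solution with $m\equiv0$, with the same initial value and noise. Put $Y_t=\frac12(\Gamma\zeta^0_t)^\top w^\omega_t$. In stationarity, $Y$ is symmetric, and Gaussian fourth moments give $\mathbb EY^4\le9(\mathbb EY^2)^2$. Choose $\sigma$ so that $\mathbb EY^2=1/9$. Then
$$\mathbb E\log|1-Y|=\tfrac14\mathbb E\log\big[(1-Y^2)^2\big]\le\tfrac14\big(\mathbb EY^4-2\mathbb EY^2\big)\le-\tfrac1{36}.$$
By monotone convergence, $\mathbb E\log(|1-Y|+\iota)<-1/40$ for some $\iota>0$. Note that $\log\lambda<1/40$.

**Claim 4.** *Fix $\psi_0$. For almost every noise path, if $|\Lambda_0|$ is small enough, then $\Lambda_t\to0$ and $\lambda^{-t}\xi_t$ has a nonzero limit.*

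*Proof.* Almost every noise path has the following three properties.

- The sequences $w_t$ and $\zeta^0_t$ grow subexponentially.
- By the ergodic theorem, $\prod_{s<t}(|1-Y_s|+\iota)\le Ke^{-t/40}$ for some $K\geq1$ and all $t$.
- The limit of $\lambda^{-t}\xi^0_t$, which is a nondegenerate Gaussian variable, is nonzero.

Fix such a path, and let $|\Lambda_0|\le1$. Constants $K'$ depend on the path, but not on $t$ or $\Lambda_0$.

Suppose that $|\Lambda_s|\le K|\Lambda_0|e^{-s/40}$ for all $s\le t$. Then $\sum_{s\le t}|m_s|\le K'$, and Gronwall's inequality gives $|\psi_s|\le K'\lambda^s$ for $s\le t$. The perturbation $m_s\Psi_1\psi_s$ is therefore at most $K'|\Lambda_0|(\lambda e^{-1/40})^s$. Stability of the $\zeta$ block gives, for a fixed $\rho<1$,
$$|\zeta_s-\zeta^0_s|\le K'|\Lambda_0|\rho^s\qquad(s\le t). \tag{D.2}$$

Use $|m_s|\le|\Lambda_s|$ and $|m_s-\Lambda_s/2|\le\Lambda_s^2$ in (D.1). For $s\le t$,
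$$|\Lambda_{s+1}-(1-Y_s)\Lambda_s|\le c|\Lambda_s|\Big(|\zeta_s-\zeta^0_s||w_s|+|\Lambda_s||\zeta^0_s||w_s|+|\Lambda_s||\zeta_s|^2\Big)\le K'|\Lambda_0||\Lambda_s| .$$
If $K'|\Lambda_0|\le\iota$, then $|\Lambda_{s+1}|\le(|1-Y_s|+\iota)|\Lambda_s|$ for $s\le t$. This extends the assumed bound to time $t+1$, so it holds for all times.

By (D.2) and the equation for $\xi$, the sequence $\lambda^{-t}\xi_t$ converges. Its limit is within $K'|\Lambda_0|$ of the limit of $\lambda^{-t}\xi^0_t$, so it is nonzero for small $|\Lambda_0|$. ∎

Now start from any state and prior, and apply Claim 4 from time 2. The positive threshold for $|\Lambda_2|$ depends only on $\psi_2$ and on the noise from time 2 onward. In particular, it does not depend on $w^\omega_1$.

Condition on all the noise except $w^\omega_1$. If $\Lambda_1=0$, then $\Lambda_2=0$. Otherwise $d_1\ne0$ almost surely, and (D.1) shows that $\Lambda_2$ is a nondegenerate Gaussian variable. In either case, $|\Lambda_2|$ is below the threshold with positive probability. ∎

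## Appendix E: Proof of Theorem 3

For system $(\lambda,1)$, the control Riccati recursion preserves diagonal matrices. Its limit $\operatorname{diag}(\chi_1,\chi_2)$ has $\chi_1\ge1$, and the optimal input is $-\lambda\chi_1(1+\chi_1)^{-1}$ times the second coordinate. By symmetry, controller $(\lambda,i)$ applies $-k_\lambda$ times coordinate $3-i$, where $k_\lambda\in[1,3]$. Also by symmetry, we may take the plant to be $(\mu,1)$.

Let $i(t)=1$ for odd $t$ and $i(t)=2$ for even $t$. Write $x_t=Y_te_{i(t)}+Z_te_{i(t+1)}$, and put
$$\Lambda^\lambda_t=\log\frac{p_t^{\lambda,i(t)}}{p_t^{\lambda,i(t+1)}},\qquad q_t=\sum_{\lambda\in\mathcal G}p_t^{\lambda,i(t+1)}\le\exp\big(-\min_\lambda\Lambda^\lambda_t\big).$$
Then
$$u_t=-\bar k_tZ_t+O(q_t|Y_t|),\qquad \bar k_t\in[1-q_t,\,3]. \tag{E.1}$$
Below, $R$ is a large parameter. Implied constants do not depend on $R$ or $t$.

Let $\beta_t=|Z_t|+|Z_{t+1}|+|u_t|$. At time $t+1$, both models with parameter $\lambda$ have residual $(Y_{t+1}-\lambda Y_t)e_{i(t+1)}+O(\beta_t)$. In that direction, the model with location $i(t+1)$ has variance 2 and the other has variance 1. Their covariances have equal determinants, so
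$$\Lambda^\lambda_{t+1}=-\Lambda^\lambda_t+\tfrac14(Y_{t+1}-\lambda Y_t)^2+O\big(\beta_t(|Y_t|+|Y_{t+1}|+\beta_t)\big). \tag{E.2}$$

**Entering the cycle.** The function $\sqrt{(a^2-1)(1+\mu^2)}-1-\mu(a^2-1)/a$ equals $-1$ at $a=-1$ and tends to $+\infty$ as $a\to-\infty$. So there are $a<-1$ and $b>0$ with
$$b^2=(a^2-1)(1+\mu^2),\qquad a(b-1)=(a^2-1)\mu . \tag{E.3}$$
Consider the event that $x_1,x_2,x_3$ lie within distance 1 of $Re_1$, $aRe_2$, $bRe_1$ respectively, and that $|w_t|\le t$ for all $t\ge3$. It has positive probability for every $R$. We work on this event.

By (E.2), $4\Lambda^\lambda_1=R^2+O(R)$, so (E.1) gives $u_1=O(1)$. Next,
$$4\Lambda^\lambda_2=\big((a-\lambda)^2-1\big)R^2+O(R).$$
The leading coefficient is positive, so $u_2=O(1)$. Applying (E.2) once more,
$$4\Lambda^\lambda_3=\big((b-\lambda a)^2-(a-\lambda)^2+1\big)R^2+O(R).$$
By (E.3), the bracket equals $(a^2-1)(\mu-\lambda)^2$. So for every $\lambda\in\mathcal G$,
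$$\Lambda^\lambda_3=h_\lambda b^2R^2+O(R),\qquad h_\lambda=\frac{(\mu-\lambda)^2}{4(1+\mu^2)}>0. \tag{E.4}$$

**Staying in the cycle.** Let $\tau$ be the first $t\ge3$ with $q_t(2+|Y_t|)>1$. For $3\le t<\tau$, (E.1) gives $u_t=-\bar k_tZ_t+O(1)$ with $\bar k_t\in[\frac12,3]$. In particular, $|\mu-\bar k_t|\le\frac56\mu$. The plant equations become
$$Z_{t+1}=(\mu-\bar k_t)Z_t+O(t),\qquad Y_{t+1}=\mu Y_t+O(t)\qquad(t\text{ odd}),$$
$$Z_{t+1}=\mu Z_t+O(t),\qquad Y_{t+1}=\mu Y_t+u_t+O(t)\qquad(t\text{ even}).$$

Put $\rho=0.95\mu$, so that $\rho^2>\frac56\mu^2$. Then $Z_t=O(\rho^t)$ for $t\le\tau$, and $u_t=O(\rho^t)$ for $t<\tau$. Since $\rho<\mu$, it follows that
$$Y_t=\bar Y_t+O(\mu^t)\quad(3\le t\le\tau),\qquad \bar Y_t=bR\mu^{t-3}. \tag{E.5}$$

We have $h_\lambda\bar Y_{t+1}^2+h_\lambda\bar Y_t^2=\frac14(\bar Y_{t+1}-\lambda\bar Y_t)^2$. Subtract this identity from (E.2), start from (E.4), and sum the errors, which grow geometrically. This gives
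$$\Lambda^\lambda_t=h_\lambda\bar Y_t^2+O(R\mu^{2t})\qquad(3\le t\le\tau).$$

Suppose that $\tau$ is finite. For large $R$ and some $c>0$, we then have
$$q_\tau(2+|Y_\tau|)\le O(R\mu^\tau)\exp(-cR^2\mu^{2\tau}).$$
For large $R$ this is less than 1 whatever the value of $\tau$, a contradiction. So $\tau=\infty$, and (E.5) gives $\liminf_t\mu^{-t}|x_t|>0$. ∎
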